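\documentclass[aps,prd,notitlepage,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Su}{\mathrm{SU}(2)}
\newcommand{\cs}{\mathcal S}
\newcommand{\ch}{\mathcal H}
\newcommand{\ca}{\mathcal A}
\newcommand{\cn}{\mathcal N}
\newcommand{\Mf}{\mathcal M_{flat}(\mathcal S,\mathrm{SU}(2))}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\fact}[2]{\par\smallskip\noindent\textbf{(#1)} \emph{#2}\par\smallskip}

\begin{document}

\title{SU(2) Flat Connections as Pachner Classes of 3D Twisted Geometries with Fixed Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact and global form of the correspondence between SU(2) flat connections on a Riemann surface and 3D twisted geometries with cosmological constant $\Lambda$. On a triangulation with $\cn$ tetrahedra, twisted geometries with a given $\Lambda$ and matching areas occupy at most a fraction $2^{-\cn}$ of the moduli space. All the rest is reached by refinement. For any $\Lambda\neq0$ and cells of any valence, every flat connection comes from convex tetrahedra of curvature $\Lambda/3$, glued with equal areas and with trivial holonomy around the new edges. This geometry is unique up to Pachner moves, and the correspondence respects the symplectic structures.
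\end{abstract}

\maketitle

\section{Introduction}

Chern-Simons theory has become a central tool for including the cosmological constant $\Lambda$ in Loop Quantum Gravity (LQG) \cite{HHKR,Han21}. Its geometrical basis is the theorem of Haggard, Han and Riello \cite{HHR}, which reconstructs a tetrahedron of constant curvature from a generic SU(2) flat connection on a 4-holed sphere. Han and Huang \cite{HH} glued such spheres into a Riemann surface $\cs$, one sphere for each node of a graph. They identified the holonomies on $\cs$ with the variables of twisted geometry \cite{FS}, and proposed the moduli space $\Mf$ as the phase space of LQG with cosmological constant.

Their correspondence has three restrictions. It reconstructs only 4-valent nodes. The sign of the curvature is an output, which may change from node to node, and some of the hyperbolic tetrahedra extend through infinity \cite{HHR}. Finally, as noted in \cite{HH}, the areas of two glued triangles agree only up to $|\Lambda|A/3\to2\pi-|\Lambda|A/3$.

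Later work has quantized the single tetrahedron \cite{HHP,HP} and the whole surface \cite{Dittrich}, and has developed the phase space as a lattice gauge theory \cite{Riello}. The reconstruction has recently been extended to Lorentzian tetrahedra \cite{LP}, where the curvature sign is again an output and the tetrahedra form a subset of the moduli space. To our knowledge, it has not been shown that a general point of $\Mf$ describes a geometry with one prescribed $\Lambda$.

This paper removes the three restrictions. We let a cell consist of several tetrahedra, and require trivial holonomy around each edge added in this way. We call the result a \emph{refined twisted geometry}. All its tetrahedra are compact and convex, all have curvature $\Lambda/3$, and glued triangles have equal areas. Our main result is that, for every $\Lambda\neq0$, the holonomies define a bijection
\begin{equation}\label{main}
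\frac{\{\text{refined twisted geometries}\}}{\text{Pachner moves}}\ \simeq\ \Mf .
\end{equation}
The cells may have any valence, and no flat connection is excluded.

Section \ref{setup} gives the definitions and shows that refinement is needed. On a triangulation with $\cn$ tetrahedra, the unrefined geometries occupy at most a fraction $2^{-\cn}$ of the Liouville volume.

Section \ref{fill} treats one cell. Any SU(2) lattice field on a triangulated sphere, whose face holonomies are individually those of curved triangles, can be filled with tetrahedra of the prescribed curvature. The filling is unique up to Pachner moves. In particular the holonomies of a hyperbolic tetrahedron can be filled with spherical tetrahedra, so the curvature sign of \cite{HHR} is not invariant under refinement.

In Section \ref{global} we prove Eq.(\ref{main}). The meridian holonomy turns out to measure the least area of a face within a Pachner class, with no ambiguity. We also show that one fixed simplicial refinement, of size linear in $\cn$, represents the entire moduli space. Section \ref{symp} derives the symplectic form of $\Mf$ by reduction from the refined geometries.

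Refinement with trivial holonomy around new edges is the prescription of Dittrich and Geiller \cite{DG}, and its version for Riemann surfaces underlies \cite{DD,Dittrich}. The view of an LQG phase space point as a class of geometries is due to Freidel, Geiller and Ziprick \cite{FGZ}, for $\Lambda=0$. A smooth analogue of our existence statement is Gromov's h-principle for divergence-free frames (see \cite{Salamon}), which we do not use. What is new here is that the refined data can always be chosen to be convex tetrahedra of the given curvature, and that any two choices are joined by moves through such data.

Our geometries remain twisted: shapes need not match, and the new twist angles need not be small. We do not reconstruct a cell as a single convex polyhedron, which is a separate conjecture of \cite{HHR}.

\section{Flat Connection and Refined Twisted Geometry}\label{setup}

\subsection{From Cells to Riemann Surface}

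Let $\Delta$ be a decomposition of a closed connected oriented 3-manifold into embedded cells, each with the combinatorics of a convex polyhedron. The Riemann surface of the dual graph is the boundary $\cs$ of a thin neighborhood of the edges of $\Delta$ \cite{DD}. It meets a cell $a$ in a sphere $S_a$ with one hole for each face, and $S_a$ retracts onto the edges of the cell.

A \emph{field} assigns $g_{ij}=g_{ji}^{-1}\in\Su$ to each oriented edge, read as the transport from $j$ to $i$. Gauge transformations act at the vertices. A flat connection on $\cs$ amounts to a field on each cell together with, for each face, an isomorphism between the two fields on its boundary. At one vertex of the face, this isomorphism is an element $G_{ab}$ with
\begin{equation}\label{glue}
H_{ab}=G_{ab}H_{ba}G_{ab}^{-1},
\end{equation}
where $H_{ab},H_{ba}$ are the holonomies around the face in the two cells.

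We write SU(2) as the unit quaternions, with $\re=\frac12\mathrm{tr}$ and with vectors as imaginary quaternions. In a triangulation, each tetrahedron has four distinct vertices, but different simplices may have the same vertices. If they never do, the triangulation is called simplicial.

\subsection{Holonomies of a Curved Tetrahedron}

Fix $\lambda=\Lambda/3\neq0$, and let $X$ be the 3-sphere or hyperbolic 3-space of curvature $\lambda$. Four points of $X$ that lie in no geodesic plane span a compact convex tetrahedron. With a spin frame at each vertex, the spin connection gives a field on its six edges. We call such a field \emph{geometric}, and the points and frames a \emph{placement} of it. A field on a triangulation is geometric if it is so on each tetrahedron separately.

The holonomy around a face is \cite{HHR,HH}
\begin{equation}\label{face}
H_{ijk}=g_{ik}g_{kj}g_{ji}=\cos\frac{\lambda A}{2}+N\sin\frac{\lambda A}{2}.
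\end{equation}
Here $A$ is the area and $N$ is the right-handed unit normal at $i$. Triangles have $|\lambda|A<2\pi$ if $\lambda>0$, and $|\lambda|A<\pi$ if $\lambda<0$. So face holonomies lie in the connected open set
\begin{equation}
\ch=\begin{cases}\{H\neq\pm1\},&\lambda>0,\\ \{H\neq1,\ \re H>0\},&\lambda<0,\end{cases}
\end{equation}
and each $H\in\ch$ determines $A$ and $N$. A field on a collection of triangles is \emph{admissible} if all their holonomies lie in $\ch$.

\fact{T1}{The geometric fields on a tetrahedron form an open connected subset of $\Su^6$. Each determines its tetrahedron up to isometry.}

If $\varphi$ is an orientation-reversing isometry, then $-d\varphi$ preserves oriented frames and parallel transport. Mirror images therefore give the same fields, and it suffices to consider positively oriented placements. Fix the first vertex and its spin frame by an isometry. The other three framed vertices range over a connected 18-dimensional manifold.

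The continuous map from this manifold to $\Su^6$ is injective. Indeed Eq.(\ref{face}) gives the normals at each vertex, hence the six dihedral angles, which determine a tetrahedron in $X$. The normals at the first vertex fix its position, and the edges from that vertex fix the other frames. The image is open by invariance of domain.

\fact{T2}{Take an admissible field on two triangles $ijx$, $ijy$ with a common edge. The set of $g_{xy}$ making $ijxy$ geometric is empty if $H_{ijx}$ and $H_{ijy}$ commute. Otherwise it is nonempty and connected.}

Up to gauge, the given field is described by two areas $A_x,A_y$ and the angle $\theta$ between the normals. In a tetrahedron $\theta$ is the dihedral angle at $ij$, so $0<\theta<\pi$. This is the condition that the holonomies do not commute.

Assume it holds. Let $r$ and $s$ be the values of $\tan(\sqrt\lambda\,\ell/2)$, or of $\tanh(\sqrt{-\lambda}\,\ell/2)$, for the lengths $\ell$ of $ij$ and $ix$. Let $\alpha$ be the angle between these edges. The classical area formula for a triangle reads
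\begin{equation}
1+\mathrm{sgn}(\lambda)\,rs\,e^{\mathrm i\alpha}=\rho_x\,e^{\mathrm i\lambda A_x/2},\qquad\rho_x>0 .
\end{equation}
So the tetrahedra with the given $A_x,A_y,\theta$ are parametrized by positive numbers $(r,\rho_x,\rho_y)$. For $\lambda>0$ these are unconstrained. For $\lambda<0$ the constraints are
\begin{equation}
|\rho_z e^{\mathrm i\lambda A_z/2}-1|<r<1,\qquad z=x,y ,
\end{equation}
which hold for $\rho_z=\cos(\lambda A_z/2)$ and $r$ near 1. In both cases the parameter set is convex and nonempty.

The field of each such tetrahedron can be gauge transformed into the given one on the five edges. The transformation is unique up to an overall sign, because the holonomies do not commute. Hence $g_{xy}$ is a continuous function on the parameter set, which proves (T2).

We shall use two ways of adding a vertex $c$ to admissible triangles. A \emph{cap} on $ijx$ is a choice of $g_{ci},g_{cj},g_{cx}$ making $ijcx$ geometric. A \emph{bridge} between $ijx$ and $ijy$ is a choice of $g_{ci},g_{cj},g_{cx},g_{cy}$ making both $ijcx$ and $ijcy$ geometric.

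\fact{T3}{Caps and bridges always exist, and they form open connected sets.}

They are open by (T1). Project to $(g_{ci},g_{cj})$. By (T2), the image is defined by requiring $H_{ijc}$ to lie in $\ch$ minus one or two great circles, so it is connected. The fibers are connected, again by (T2). An open surjection with connected fibers and connected image has connected domain. We use this last remark several times below.

\subsection{Gluing Tetrahedra and Refinement}

A \emph{twisted geometry} on a triangulation is a flat connection on its surface whose field is geometric on every tetrahedron. By Eq.(\ref{face}), the gluing condition (\ref{glue}) can be solved exactly when the two areas are equal. Its solutions are then
\begin{equation}
G_{ab}=M_{ab}\,e^{\xi_{ab}\tau_3}M_{ba}^{-1},
\end{equation}
where $\tau_3=-\frac{\mathrm i}{2}\sigma_3$, the $M$'s rotate $\hat z$ to the two normals, and $\xi_{ab}$ is the twist angle. These are thus the twisted geometries of \cite{HH} in which all tetrahedra are compact, have the same curvature, and have matching areas.

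A \emph{refinement} of $\Delta$ is a triangulation obtained in two steps. Each face is coned from a new central vertex, except that a triangular face may be left whole. Then the interior of each cell is triangulated. The edges of $\Delta$ are not subdivided. A \emph{refined twisted geometry} is a twisted geometry on a refinement, such that the product of the $G$'s around every new edge is the identity.

Within a cell, the $G$'s then identify the frames of all tetrahedra at a given vertex. This is consistent, because every loop of tetrahedra about the vertex is generated by loops around edges interior to the cell. Likewise, the $G$'s on the triangles of a coned face agree along the new edges of that face.

A refined twisted geometry is therefore the same as one geometric field on each triangulated cell, with an isomorphism of fields on each triangulated face. Forgetting the new edges leaves a flat connection on $\cs$. We denote this map by $\Pi$.

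\subsection{Size of the Unrefined Sector}

Let $\Delta$ be a triangulation with $\cn$ tetrahedra. In a tetrahedron $a=0123$, put $H_1=H_{012}$, $H_2=H_{023}$, $H_3=H_{031}$, and
\begin{equation}
D_a=\im(H_2H_1)\cdot(\im H_2\times\im H_3).
\end{equation}
Suppose the field is geometric. Place it with positively oriented unit edge directions $e_1,e_2,e_3$ at vertex 0, and let $\alpha$ be the angle between $e_2$ and $e_3$. Then $N_1\times N_2=p\,e_2$ and $N_2\times N_3=q\,e_3$ with $p,q>0$, and $\det(N_1,N_2,N_3)=pq\sin\alpha$. With $s_l=\sin(\lambda A_l/2)$, Eq.(\ref{face}) gives
\begin{equation}
D_a=s_1s_2s_3\,pq\,\sin\left(\alpha-\lambda A_2/2\right).
\end{equation}
A spherical triangle has $\lambda A_2<2\alpha$, since it lies in a lune, and a hyperbolic one has $|\lambda|A_2<\pi-\alpha$. So the last sine is positive, and $D_a$ has the sign of $\lambda$.

Now cut $\cs$ along the curve in $S_a$ that follows the quadrilateral $0123$, whose holonomy is $H_2H_1$. Reglue with a rotation through $\pi$ about the axis of this holonomy. This half twist belongs to Goldman's twist flow \cite{Goldman}, so it is defined almost everywhere and preserves the Liouville measure.

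The half twist fixes $H_1,H_2$ and rotates $H_3$. It therefore reverses $D_a$ and leaves every other $D_b$ unchanged. Half twists in all subsets of tetrahedra produce $2^{\cn}$ disjoint copies of the set of unrefined twisted geometries, so
\begin{equation}
\frac{\mathrm{Vol}\{\text{unrefined twisted geometries}\}}{\mathrm{Vol}\,\Mf}\le2^{-\cn}.
\end{equation}

The smallness is not an effect of spin signs. Suppose we allow any edge of any tetrahedron to be multiplied by $-1$, while still demanding curvature $\lambda$ and equal areas. At each vertex of a geometric tetrahedron, the triple product of the $\im H$'s has the sign of $\lambda$. These four conditions fix the signs of the four face holonomies, so each corrected tetrahedron is unique.

Choose at least $\cn/5$ pairwise nonadjacent tetrahedra. The areas of a chosen one are dictated by its neighbors. Off the null set where some $\re H_{ab}=0$, these areas dictate its signs. Half twists in the chosen tetrahedra therefore again give disjoint copies, and the fraction is at most $2^{-\cn/5}$.

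\section{Filling a Cell with Curved Tetrahedra}\label{fill}

\subsection{Pachner Moves}

Let $\Sigma$ be a simplicial 2-sphere, and $\ca(\Sigma)$ the set of admissible fields on it. A \emph{filling} of $g\in\ca(\Sigma)$ is a triangulated ball with boundary $\Sigma$, carrying a geometric field that extends $g$.

A Pachner move \cite{Pachner} exchanges two complementary parts of the boundary of a 4-simplex with five distinct vertices. These are the 1--4 and 2--3 moves and their inverses, and they leave $\Sigma$ untouched. In a move on a filling, the surviving edges keep their values, the new edges receive values, and the result must be geometric. In other words, all five tetrahedra of the 4-simplex must be geometric. This holds whenever the field comes from a placement of the five vertices in general position in $X$. We write $B\sim B'$ for fillings related by a finite sequence of moves.

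The result of this section is the following.

\fact{F}{Every $g\in\ca(\Sigma)$ has a filling, and any two fillings of $g$ are related by Pachner moves.}

We begin with two consequences of openness. Call two caps on one triangle \emph{compatible} if, for some value on the edge between their apexes, they span five geometric tetrahedra. Every cap has a compatible partner: place it in $X$ and add a generic fifth point. By (T1), this partner is also compatible with all nearby caps. Since the caps form a connected set, any two are joined by a chain of compatible caps. We may take the chain to have at least one intermediate cap.

Next, call an interior edge of a filling \emph{removable} if some sequence of moves deletes it.

\fact{P1}{Consider a continuous path of fillings along which only certain interior edges vary. If each of these is removable at every point of the path, then all the fillings are equivalent.}

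Take a sequence of moves deleting $e$. By (T1) it stays allowed, with the same values on the new edges, after a small change of the initial field. Its outcome does not depend on $g_e$. So in a small product neighborhood we can change the varying edges one at a time without changing the class. The class is thus locally constant along the path.

\subsection{Removing an Edge}

Take two copies of a bridge between $ijx$ and $ijy$, and glue them along the four triangles $cix$, $cjx$, $ciy$, $cjy$. We call this ball of four tetrahedra a \emph{pillow}. It has an inner and an outer copy of the edge $ij$, with equal values.

\fact{P2}{Pillows on the same two triangles, built from different bridges, are related by moves.}

By (T3) and (P1), it suffices to remove each edge at $c$. The edge $cx$ lies in the two copies of $ijcx$. Place this tetrahedron in $X$ with a generic fifth point, and make a 1--4 move in one copy. Then $cx$ has valence three, and a 3--2 move deletes it. The same works for $cy$.

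The edge $ci$ lies in the two copies of $ijcx$ and the two copies of $ijcy$. Regard $x$ and $y$ as caps on $ijc$, and join them by a compatible chain $x,d_1,\dots,d_n,y$ with $n\ge1$. Make a 1--4 move in one copy of $ijcx$ with new vertex $d_1$. Follow it by a 2--3 move across $cix$, giving the new copy of $jd_1$ the same value as the first. All tetrahedra involved belong to the 4-simplex $ijcxd_1$, so the moves are allowed.

Around $ci$ we now have the original configuration with $x$ replaced by $d_1$. Repeat until $x$ is replaced by $d_n$. A 2--3 move across one copy of $ijc$ then lowers the valence of $ci$ to three, and a 3--2 move deletes it. Both moves use the 4-simplex $ijcd_ny$. The edge $cj$ is treated in the same way, which proves (P2).

A \emph{fan} is a chain of tetrahedra $ijx_0x_1,\dots,ijx_{m-1}x_m$, with $m\ge1$, glued consecutively around $ij$.

\fact{P3}{A fan with a geometric field is related, by moves inside it, to the same fan with a pillow attached along $ijx_0$ and $ijx_m$. The bridge may be chosen freely.}

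We slide a pillow around the edge, as in the combinatorial derivation of the lune move from 2--3 moves \cite{Matveev}. Let $F_l$ be the fan with a pillow inserted at $ijx_0$ and $ijx_l$. In $F_l$, the first $l$ tetrahedra and the inner bridge surround a new copy of $ij$. The outer bridge and the remaining tetrahedra lie on the old edge. By (P2), the class of $F_l$ does not depend on the bridge.

To reach $F_1$, place $ijx_0x_1$ and a generic point $c$ in $X$. Make the 1--4 move, and then a 2--3 move across $cx_0x_1$.

To pass from $F_l$ to $F_{l+1}$, place $ijx_lx_{l+1}$ and a generic point $c$ in $X$. Then $H_{ijc}$ does not commute with $H_{ijx_0}$. By (T2) we can choose $g_{cx_0}$ to complete a bridge, and we use this bridge in $F_l$. A 2--3 move across the outer copy of $ijx_l$ raises the valence of $cx_l$ to three. The 3--2 move on $cx_l$ gives $F_{l+1}$. Both moves use the placed 4-simplex $ijcx_lx_{l+1}$. Induction yields $F_m$.

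Every tetrahedron created here has distinct vertices even if some nonconsecutive $x_l$ coincide. So (P3) applies to any fan inside a filling.

\fact{P4}{Every interior edge is removable. Hence a continuous path of fillings with fixed boundary field stays in one class.}

Set aside one tetrahedron $t$ around the edge. The others form a fan. Apply (P3) with the bridge obtained by placing $t$ and a generic point in $X$. The old edge now lies only in $t$ and the two tetrahedra of the outer bridge, and a 3--2 move deletes it. The second statement follows from (P1).

\subsection{Changing the Boundary Field}

Fix $g^*\in\ca(\Sigma)$, and choose a bridge between the two triangles at each edge of $\Sigma$. Stack the corresponding pillows on $\Sigma$, one after another. This gives a shell in which every edge of $\Sigma$ has an inner and an outer copy.

Keep the bridge values fixed, but put a field $g$ on the inner copies and $g'$ on the outer ones. Call the result $P(g,g')$. By (T1), it is geometric for all $g,g'$ in some connected open neighborhood $U$ of $g^*$. The tetrahedra of a filling around a boundary edge form a fan. So (P3) gives
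\begin{equation}\label{triv}
B\cup P(g,g)\sim B
\end{equation}
for every filling $B$ of $g\in U$. Note that $U$ does not depend on $B$.

For $g,g'\in U$, define a map from classes of fillings of $g$ to classes of fillings of $g'$ by
\begin{equation}
\phi_{g'g}[B]=[B\cup P(g,g')].
\end{equation}
Suppose $B_s$, $0\le s\le1$, is a path of fillings whose boundary fields $g_s$ lie in $U$. Then $B_s\cup P(g_s,g_1)$ has fixed boundary field. By (P4) and Eq.(\ref{triv}),
\begin{equation}\label{transp}
\phi_{g_1g_0}[B_0]=[B_1].
\end{equation}

Applying this to $B_s=B\cup P(g,g_s)$ gives $\phi_{g''g'}\phi_{g'g}=\phi_{g''g}$. Since $\phi_{gg}$ is the identity, the maps are bijections. Applying it to $B_s=B\cup P'(g_0,g_s)$, for a second shell $P'$ with neighborhood $U'$, shows that the two shells define the same map along any path in $U\cap U'$.

We can therefore transport classes along any path in $\ca(\Sigma)$, by cutting it into short pieces. The result depends only on the homotopy class of the path. Appendix \ref{top} proves:

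\fact{A1}{$\ca(\Sigma)$ is connected and simply connected.}

Transport thus identifies the classes over all admissible fields, independently of paths. We call a family of classes identified in this way a \emph{sheet}. A sheet contains exactly one class over each $g$. By Eq.(\ref{transp}), a continuous path of fillings stays in one sheet, even if its boundary field varies.

At least one sheet exists: take the cone over $\Sigma$ and place all its vertices generically in $X$. This proves the existence part of (F).

\subsection{Uniqueness of the Filling}

It remains to show that there is only one sheet. We need a second fact from Appendix \ref{top}.

\fact{A2}{For any field on the boundary of a polygon, the edges to a new central vertex can be given values that make all the resulting triangles admissible. If the polygon is a triangle, the set of such values is connected.}

We first show that two geometric fields $g^0,g^1$ on the same triangulated ball $T$ lie in one sheet.

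At each interior triangle $f$ of $T$, insert two copies of a cap on $f$, glued to each other along their three side triangles. This can be done by moves. Place an adjacent tetrahedron, with apex $w$, and a generic point $c$ in $X$. Make the 1--4 move and then the 3--2 move on $cw$. We do this for both fields and keep their names.

Cutting along the side triangles splits the ball into pieces $\hat t$. Each piece is a tetrahedron $t$ of $T$ with a cap on each interior face, and $\partial\hat t$ is a simplicial sphere. The geometric fields on $\hat t$ form a connected set, by (T1) and (T3). They therefore lie in one sheet for $\partial\hat t$.

Let $K$ be the union of the spheres $\partial\hat t$. Its triangles are those of $\Sigma$ and the side triangles. Forgetting the edges to the cap apexes maps the admissible fields on $K$ to the product of $\ca(\Sigma)$ with one SU(2) for each interior edge of $T$. This map is open, and by (A2) it is onto with connected fibers. So there is a path of admissible fields on $K$ from $g^0$ to $g^1$.

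Follow this path in short steps. At each step, add a shell $P(g,g)$ to every piece by Eq.(\ref{triv}), and then deform the outer fields of these shells along the path. Neither operation changes the sheet of a piece or the sheet of the whole ball.

At the end, each piece is a filling of $g^1|_{\partial\hat t}$ in the same sheet as $(\hat t,g^1)$. It is therefore related to $(\hat t,g^1)$ by moves. Performing these moves in all pieces shows that $g^0$ and $g^1$ lie in one sheet.

Finally, let $T$ and $T'$ differ by one combinatorial Pachner move. A generic placement of all their vertices in $X$ gives geometric fields on both, related by an allowed move. So $T$ and $T'$ determine the same sheet. By Appendix \ref{ball}, any two triangulated balls with boundary $\Sigma$ are joined by combinatorial moves. There is thus a single sheet, and (F) is proved.

\section{Geometric Interpretation of Flat Connection}\label{global}

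\subsection{Equivalence with Twisted Geometry}

Two refined twisted geometries are \emph{Pachner equivalent} if they are related by changes of frames and finitely many retriangulations of the following kind. We take one cell, or the ball formed by gluing two cells along one common face. We perform Pachner moves in this ball, and end again on a refinement of $\Delta$. In the case of two cells, $G_{ab}$ is used to identify the frames on the common face, so that the two fillings become one. These operations do not touch the edges of $\Delta$, and they preserve $\Pi$.

We can now prove Eq.(\ref{main}). Take any flat connection on $\cs$. Cone each face, and use (A2) to extend the field admissibly over it in one of the adjacent cells. Carry this extension to the other cell by the isomorphism $G_{ab}$. Each cell now has an admissible field on a simplicial sphere, which can be filled by (F). Hence $\Pi$ is onto.

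Conversely, take two refined twisted geometries with the same image. After a change of frames, they agree on the edges of $\Delta$ and have the same $G_{ab}$. If they also agree on the triangulated faces, (F) relates them cell by cell.

Suppose next that they differ on one face only. The two cells glued along this face form a ball with simplicial boundary, because a face of a convex polyhedron has no diagonal among the edges. The two geometries give fillings of this ball with the same boundary field. We apply (F) to it and to the other cells.

In general, we change the faces one at a time, filling the cells at each intermediate stage by (F). This completes the proof of Eq.(\ref{main}).

When $\Delta$ is a triangulation, it is a refinement of itself, and $\Pi$ is the identity on the unrefined geometries. So they remain pairwise inequivalent, and Eq.(\ref{main}) extends the correspondence of \cite{HH} from this sector to the whole moduli space.

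\subsection{Area of a Face}

Define $A_{ab}$ from the meridian holonomy by
\begin{equation}\label{area}
\re H_{ab}=\cos\frac{\lambda A_{ab}}{2},\qquad0\le|\lambda|A_{ab}\le2\pi .
\end{equation}
Then $|\lambda|A_{ab}/2$ is the distance from 1 to $H_{ab}$ in the unit sphere SU(2). In any refined geometry, $H_{ab}$ is a product of conjugates of the holonomies of the triangles in the face. By Eq.(\ref{face}) and the triangle inequality, the total area of these triangles is at least $A_{ab}$.

If $H_{ab}\neq1$, write it in the form (\ref{face}) with area $A_{ab}$. For a face with $m$ sides, give each triangle the same normal and the area $A_{ab}/m$. This is admissible for either sign of $\lambda$, because $|\lambda|A_{ab}/m\le2\pi/3$. The faces can be chosen independently.

Hence \emph{$A_{ab}$ is the least area of the face in the Pachner class, and one geometry attains it on all faces with $H_{ab}\neq1$ at once, with parallel normals on each face.} The area is the same seen from both cells. A triangular face with $H_{ab}\in\ch$ need not be subdivided at all. For $\Lambda>0$ this covers every $H_{ab}\neq\pm1$.

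\subsection{A Fixed Simplicial Refinement}

The fillings constructed so far depend on the connection and need not be simplicial. Both features can be avoided.

\fact{S}{For each compact $\mathcal K\subset\ca(\Sigma)$, there is one simplicial ball with boundary $\Sigma$ over which every $g\in\mathcal K$ has a geometric extension.}

Consider first a cycle of $m\ge3$ admissible triangles $vx_lx_{l+1}$ around a vertex $v$. Put a cap $p_l$ on each triangle, and a bridge $q_l$ between $vx_lp_{l-1}$ and $vx_lp_l$. Glue on a mirror copy along the triangles $vp_{l-1}q_l$ and $vq_lp_l$. This gives a geometric field on the cone from $v$ over a simplicial annulus, with the given field at both ends. Let $E_r$ be the disc formed by $r$ such annuli, closed by a central vertex.

Consider the admissible fields on the cycle that extend geometrically over the cone $v*E_r$ for some $r$. They form an open set by (T1), and it is nonempty by generic placement. It is also closed. Indeed, for a limit point $g$, build the annulus with both ends equal to $g$, and perturb the far end to a nearby field that extends. The admissible fields on the cycle form the connected space $\Su^m\times\ch^m$, so all of them extend. We can always increase $r$ by inserting another annulus.

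Now take $g\in\ca(\Sigma)$. Put a cap on every triangle of $\Sigma$. At every edge, put a bridge between the side triangles of the two adjacent caps. Each vertex $v$ of $\Sigma$ is then surrounded by a cycle of admissible triangles, which we close by $v*E_r$. Each addition is a ball glued along a disc. The result is a simplicial collar of $\Sigma$, whose free boundary is the union of the discs $E_r$. Doubling it along the free boundary gives a simplicial shell with $g$ on both ends.

By (A1) we may enlarge $\mathcal K$ so that it is connected and contains the boundary field of a generically placed cone over $\Sigma$. A collar for $g$ also serves for nearby fields, and its $r$ can be increased. So one $r$ works on all of $\mathcal K$.

Let $U_s\subset\mathcal K$ consist of the fields that extend over $s$ such shells closed by a cone. The sets $U_s$ are open in $\mathcal K$ and increase with $s$. Their union is nonempty, and it is closed by the same perturbation argument as before. It therefore equals $\mathcal K$, and compactness gives a single $s$. This proves (S).

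Let $\Delta$ be simplicial, with $\cn$ tetrahedra. The product map $\ch^3\to\Su$ is open, and it is onto by (A2). So there is a compact conjugation-invariant $\ch_0\subset\ch$ such that every element of SU(2) is a product of three elements of $\ch_0$. Apply (S) to the boundary of a tetrahedron with coned faces, and to the fields with all twelve holonomies in $\ch_0$.

Using the resulting ball in every cell, we conclude that \emph{one simplicial refinement with at most $C\cn$ tetrahedra represents every point of $\Mf$.} The constant $C$ is independent of $\Delta$ and $\Lambda$. The argument does not give its value.

\section{Symplectic Structure}\label{symp}

At irreducible connections, $\Mf$ is a manifold with the symplectic form
\begin{equation}
\Omega=\frac{k}{4\pi}\int_{\cs}\mathrm{tr}\,[\delta_1A\wedge\delta_2A],
\end{equation}
where $A$ now denotes the connection and $k$ is the Chern-Simons level. Fix a refinement, with surface $\cs'$. By (T1), its twisted geometries form an open subset of the moduli space of $\cs'$. We give them the corresponding form $\Omega'$, as in \cite{HH}.

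Let $\mathcal C$ be the set of refined twisted geometries on this refinement whose image under $\Pi$ is irreducible. Before dividing by gauge transformations, a point of $\mathcal C$ consists of the data on $\Delta$ and one group element for each new edge. The only further conditions are open ones. The gauge group acts freely up to an overall sign. So $\mathcal C$ is a manifold and $\Pi$ is a submersion on it.

Choose the neighborhood of the old edges inside that of the refined edges, and let $W$ be the region between $\cs$ and $\cs'$. The fields on the cells, glued on the faces, define a flat connection on $W$. It restricts to the twisted geometry on $\cs'$ and to its image under $\Pi$ on $\cs$. Variations of a flat connection satisfy $d_A\delta A=0$, so $\mathrm{tr}\,[\delta_1A\wedge\delta_2A]$ is closed on $W$. Stokes' theorem gives
\begin{equation}
\Omega'|_{\mathcal C}=\Pi^*\Omega .
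\end{equation}

Since $\Omega$ is nondegenerate and $\Pi$ is a submersion, the null directions of $\Omega'|_{\mathcal C}$ are exactly the tangents to the fibers of $\Pi$. By Eq.(\ref{main}), these fibers are the Pachner classes within $\mathcal C$. Every gauge transformation of the constrained system can therefore be carried out by finitely many Pachner moves, and the form induced on the classes is $\Omega$. The irreducible part of $\Mf$ is thus the reduced phase space of twisted geometries with the prescribed cosmological constant, for either sign of $\Lambda$.

\appendix

\section{Topology of Admissible Fields}\label{top}

Each condition that a face holonomy equal $1$, or $-1$, defines a submanifold of codimension three. Removing finitely many of these changes neither connectedness nor simple connectedness. For $\lambda>0$, this proves (A1) and the connectedness in (A2), since we start from a product of 3-spheres. For $\lambda<0$, it allows us to replace $\ch$ by the hemisphere $\re H>0$ in those statements.

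To prove (A1) for $\lambda<0$, let $\Sigma$ have $n$ triangles. Choose a spanning tree, and based loops around the triangles whose product is trivial. A field is then described by free values on the tree and by holonomies with $H_n\cdots H_1=1$. Their partial products form a closed polygon $z_0=1,z_1,\dots,z_n=1$ in $S^3\subset\mathbb R^4$. We must show that the space $Y$ of such polygons with $\langle z_l,z_{l+1}\rangle>0$ is connected and simply connected.

We follow the broken geodesic method of \cite{Milnor}, using the proper function
\begin{equation}
w=-\sum_l\log\langle z_l,z_{l+1}\rangle\ge0 .
\end{equation}
A side of length $\ell<\pi/2$ pulls on its endpoints with strength $\tan\ell$. So at a critical point all sides have the same length $\ell$ and continue one another without turning. The polygon is either constant, which is a nondegenerate minimum, or it winds around a great circle.

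In the second case, let $u$ be a unit vector orthogonal to the plane of the circle. Put $z_l(t)=z_l\cos t+u\sin t$, and translate back so that $z_0(t)=1$. Then
\begin{equation}
\langle z_l(t),z_{l+1}(t)\rangle=\cos\ell+(1-\cos\ell)\sin^2t .
\end{equation}
As $u$ varies, this shows that the Hessian of $w$ is negative on a 2-plane. The critical set is compact. A small perturbation of $w$ is thus a proper Morse function with one minimum and with all other indices at least two. So $Y$ has the homotopy type of a complex with one 0-cell and no 1-cell, which proves (A1).

For (A2), note that up to a gauge transformation at the center, the new edges are equivalent to a factorization $H=H_m\cdots H_1$ of the boundary holonomy. If $H\neq1$, the equal factors described below Eq.(\ref{area}) are admissible. If $H=1$, take $m-1$ equal small rotations followed by the inverse of their product.

For $m=3$ and $\lambda<0$, the partial products $z_1,z_2$ must satisfy
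\begin{equation}
\langle1,z_1\rangle>0,\quad\langle z_1,z_2\rangle>0,\quad\langle z_2,H\rangle>0 .
\end{equation}
Here $z_1$ ranges over an open hemisphere with the point $-H$ removed, which is connected. For each $z_1$, the point $z_2$ ranges over a nonempty intersection of two open hemispheres, which is convex. So the set is connected.

\section{Triangulations of the Ball}\label{ball}

We use the relative Alexander theorem, Theorem 3.2.B of \cite{TV}. It states that two simplicial triangulations of a dimensionally homogeneous polyhedron, which coincide on a subpolyhedron, are related by stellar subdivisions and their inverses that leave the triangulation of the subpolyhedron unchanged. Since the PL structure of the 3-ball is unique, it applies to any two simplicial balls with boundary $\Sigma$.

Each stellar subdivision of an interior simplex is a sequence of Pachner moves. For a tetrahedron, it is the 1--4 move. For a triangle, it is a 1--4 move in an adjacent tetrahedron followed by a 2--3 move across the triangle. For an edge of valence $m\ge2$, it is a 1--4 move in an adjacent tetrahedron, then $m-2$ successive 2--3 moves around the edge, then a 3--2 move. Every edge created ends at the new vertex. So all tetrahedra keep four distinct vertices, even if the triangulation is not simplicial.

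Given any triangulated ball with boundary $\Sigma$, subdivide all its original interior tetrahedra, triangles and edges, in this order. A simplex of the result is specified by a possibly empty simplex of $\Sigma$ and an increasing chain of interior simplices containing it. Since $\Sigma$ is simplicial, these data are determined by the vertices. The result is therefore simplicial, and the theorem above joins any two such balls by Pachner moves.

\end{document}
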